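\documentclass[a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{rem}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}

\numberwithin{equation}{section}

\newcommand*{\al}{\alpha}
\newcommand*{\vt}{\vartheta}
\newcommand*{\De}{\Delta}
\newcommand*{\En}{\mathcal E}
\newcommand*{\Rs}{R^{\mathrm s}}
\newcommand*{\Ls}{L^{\mathrm s}}

\begin{document}

\title{The sharp form of Rayleigh's law for non-reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal\'azs and Folly represented non-reversible Markov chains by electric networks with amplifiers. They found that Rayleigh's monotonicity law fails in these networks, and asked for a substitute. We prove that increasing the equilibrium transition rates of an \(n\)-state chain multiplies its effective resistance by at most \(k\tanh(\vt/k)/\tanh\vt\). Here \(k=\lfloor n/2\rfloor\), and \(4\vt\tanh\vt\) is the entropy produced by the original chain during one commute. If only \(e\) edges are changed, one can also take \(k=e+1\). The constant is optimal for all values of the parameters. It equals one for reversible chains and never exceeds \(k\), even if one-way transitions are present. We also show that for every individual network the worst case is a system of short circuits, find the optimal size-independent comparison of a chain with its symmetrisation, and characterise the infinite networks whose transience survives every increase of the rates.
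\end{abstract}

\section{Introduction}

Much of the usefulness of resistor networks in probability comes from Rayleigh's law: raising conductances cannot raise the effective resistance. It allows one to estimate escape probabilities and commute times, or to prove transience, by passing to a simpler subnetwork; see Doyle and Snell \cite{doyle_snell}. Bal\'azs and Folly \cite{bf} extended the electrical description to non-reversible chains by putting a voltage amplifier on each edge. Their networks have an effective resistance with the usual probabilistic meaning. However, they gave a four-vertex example in which it goes up as an individual resistance goes down, and left open what should replace Rayleigh's law. The same difficulty was met by Doyle and Steiner \cite{doyle_steiner}, who withdrew a claim of monotonicity after Lyons and Peres pointed out that it fails on the directed \(n\)-cycle by a factor of order \(n\).

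The available comparisons go through the symmetrised chain. Its effective resistance is at least that of the original chain \cite{doyle_steiner,gau_lan,bf}; see Kajiura and Sato \cite{kaj_sato} for a recent matrix version. Gaudilli\`ere and Landim \cite{gau_lan} proved the opposite inequality up to the constant of the sector condition. Together these give Rayleigh's law up to that constant, which can be of order \(n^2\) and takes no account of how many edges are changed. Entropy production has been used to limit the effect of non-reversibility on eigenvalues by Kolchinsky, Ohga and Ito \cite{koi}, and on the speed-up of driven processes by Santolin and Falasco \cite{san_fal}. A continuum relative is the heat transport bound of Hassanzadeh, Chini and Doering \cite{hcd}.

In this paper we determine exactly how far Rayleigh's law can fail. Let \(R\) be the effective resistance of a chain between two states, and \(\sigma\) the entropy it produces during a commute between them. Increase the equilibrium transition rates on \(e\) edges, in any way that keeps them balanced. We show in Theorem \ref{tm:main} that the new effective resistance satisfies
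\[
 R'\le\frac{k\tanh(\vt/k)}{\tanh\vt}\cdot R,\qquad k=\min\{e+1,\,\lfloor n/2\rfloor\},\qquad4\vt\tanh\vt=\sigma,
\]
and that the constant cannot be lowered for any \(k\) and \(\sigma\). The case \(\sigma=0\) contains the classical law. One-way transitions, which are excluded in \cite{bf}, correspond to \(\sigma=\infty\) and to the constant \(k\). Bal\'azs and Folly likened their example to Braess's paradox, and the likeness turns out to be quantitative: \(\lfloor n/2\rfloor\) and \(e+1\) are also the worst Braess ratios in selfish routing, by Roughgarden \cite{rough} and Lin, Roughgarden, Tardos and Walkover \cite{lrtw}.

The proof has two parts. First we show that no increase of the rates is more harmful than short-circuiting suitable groups of vertices. As in \cite{rough}, the vertices are ordered by potential and the resulting cuts are examined. This reduces the problem to a lower bound on the energy of potentials that take few values. We obtain that bound by eliminating the vertices in order of potential, while keeping track of a cost that star-mesh transformations cannot increase.

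Finally, we apply these tools to symmetrisation and to infinite networks. Symmetrising increases the effective resistance by a factor of at most \(\vt\coth\vt\), which is again optimal. A transient chain with recurrent symmetrisation can always be made recurrent by adding a single path of ordinary resistors.

\section{The network}

\subsection{Units, effective resistance and entropy}

A \emph{unit} from a vertex \(x\) to a different vertex \(y\) is a pair \((p,q)\) of non-negative \emph{rates}, not both zero: \(p\) from \(x\) to \(y\), and \(q\) from \(y\) to \(x\). Under potentials \(u_x,\,u_y\) it carries the current \(qu_x-pu_y\) from \(x\) to \(y\). For \(p,q>0\) this is the component of \cite{bf} with ohmic conductance \((p+q)/2\) and amplification \(q/p\) from \(x\) to \(y\). For \(p=q\) it is an ordinary resistor.

A \emph{network} is a finite collection of units on a finite vertex set \(V\). Parallel units are allowed, and loops are discarded whenever they arise. We write \(c_{xy}\) for the total rate from \(x\) to \(y\), and \(c\le c'\) if \(c_{xy}\le c'_{xy}\) for all \(x\ne y\). \emph{All our networks are Markovian}, that is,
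\[
 \sum_yc_{xy}=\sum_yc_{yx}\qquad(x\in V).
\]
In particular, a connected network is strongly connected. A chain with transition probabilities \(P\) and stationary distribution \(\mu\) gives the network \(c_{xy}=\mu_xP_{xy}\), with one unit on each edge.

The current to be fed into \(x\) to maintain a potential \(f\), and the energy of \(f\), are
\[
 (L_cf)_x=\sum_y(c_{yx}f_x-c_{xy}f_y)=\sum_yc_{xy}(f_x-f_y),
\]
\[
 \En_c(f)=\langle f,L_cf\rangle=\frac12\sum_{x,y}c_{xy}(f_x-f_y)^2.
\]
If \(c\) is connected, then \(L_c\) has an inverse \(G\) on the vectors of sum zero. Fix two \emph{terminals} \(a\ne b\), call the other vertices \emph{free}, and put \(\eta=\delta_a-\delta_b\). The \emph{effective resistance} is \(R_c=\langle\eta,G\eta\rangle>0\). The \emph{physical potential} \(h\), with \(h_a=1\), \(h_b=0\) and no current fed into the free vertices, satisfies
\begin{equation}\label{eq:phys}
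 0\le h\le1,\qquad L_ch=\eta/R_c,\qquad\En_c(h)=1/R_c.
\end{equation}
For the network of a chain, \(R_c\) is the expected commute time between \(a\) and \(b\), and \(1/(\mu_aR_c)\) is the escape probability from \(a\) to \(b\) \cite{bf}.

The reversed network \(\hat c_{xy}=c_{yx}\) has the transposed matrix \(L_c^{\mathsf T}\), hence the same effective resistance. Pairing its physical potential with \(L_cf\) gives, for every \(f\),
\begin{equation}\label{eq:pos}
 f_a-f_b=R_c\langle\hat h,L_cf\rangle\le R_c\sum_x(L_cf)_x^+.
\end{equation}
We write \(\Rs_c\) for the effective resistance of the \emph{symmetrised} network \((c+\hat c)/2\).

The \emph{entropy production rate} and the \emph{entropy per commute} are
\[
 \Sigma_c=\sum_{\text{units}}(p-q)\log\frac pq,\qquad\sigma_c=R_c\Sigma_c\in[0,\infty].
\]
By the commute cost formula of \cite{bf}, \(\sigma_c\) is the expected sum of \(\log(\mu_xP_{xy}/\mu_yP_{yx})\) over the jumps \(x\to y\) of one commute. It is unchanged when all rates are multiplied by a constant, and it vanishes exactly for reversible chains.

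To \emph{short} a set of vertices is to merge them into one, keeping the rates of all units. For a partition \(\pi\) of \(V\) that separates \(a\) from \(b\), we write \(c/\pi\) for the network with each block shorted. It is again Markovian.

\subsection{Star-mesh and series transformations}

Let \(x\) be a free vertex, and call the units at \(x\) its \emph{legs}. Leg \(i\) has far end \(y_i\), rate \(p_i\) towards \(x\) and rate \(q_i\) away from \(x\). Put \(M=\sum p_i=\sum q_i\). To \emph{eliminate} \(x\), remove it with its legs, and for each pair \(i<j\) insert the unit
\begin{equation}\label{eq:mesh}
 \Bigl(\frac{p_iq_j}M,\ \frac{q_ip_j}M\Bigr)\qquad\text{from }y_i\text{ to }y_j.
\end{equation}
This is the familiar Kron reduction (see \cite{kaj_sato}, and \cite{bf} for three legs), except that we do not merge parallel units. Exact coarse-grainings that keep track of entropy production are also known \cite{teza}.

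\begin{lm}\label{lm:mesh}
Eliminating a free vertex of a connected network gives a connected Markovian network with the same effective resistance. It does not increase \(\Sigma\), and if all rates are positive and no loop arises, it preserves \(\Sigma\). It commutes with shorting other vertices.
\end{lm}
\begin{proof}
Leg \(i\) is replaced by units that lower both the outgoing and the incoming rate of \(y_i\) by \(p_iq_i/M\), so the network stays Markovian. Directed paths between the remaining vertices survive. When no current is fed into \(x\) we have \(u_x=\sum_jq_ju_{y_j}/M\), and so
\[
 p_i(u_{y_i}-u_x)=\sum_j\frac{p_iq_j}M(u_{y_i}-u_{y_j}).
\]
Thus \(Lu\) is unchanged at the other vertices, and so is the effective resistance. For the claims on \(\Sigma\) we may assume that all rates are positive. With \(\omega_i=\log(p_i/q_i)\), the units \eqref{eq:mesh} contribute
\[
 \frac1M\sum_{i,j}p_iq_j(\omega_i-\omega_j)=\sum_i(p_i-q_i)\omega_i,
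\]
the same as the legs did. Discarding loops removes non-negative terms. The last claim holds because the rates \eqref{eq:mesh} depend only on the rates of the legs.
\end{proof}

In the opposite direction, a unit \((p,q)\) with positive rates can be \emph{split} into two units in series,
\begin{equation}\label{eq:split}
 (p+r,\ q+r)\quad\text{and}\quad(p+r',\ q+r'),\qquad r,r'>0,\quad rr'=pq.
\end{equation}
The new middle vertex has \(M=p+q+r+r'\), while \((p+r)(p+r')=pM\) and \((q+r)(q+r')=qM\). Eliminating it therefore restores \((p,q)\), so splitting changes neither \(R\) nor \(\Sigma\). Notice that the two pieces have the same difference of rates as the original unit, and that their ratios of rates multiply to \(p/q\).

\section{Short circuits}

Let \(c\le c'\) be networks on \(V\), with \(c\) connected. We call a pair \(\{x,y\}\) a \emph{changed edge} if \(c'_{xy}\ne c_{xy}\) or \(c'_{yx}\ne c_{yx}\). In this section we replace the added network \(c'-c\) first by ordinary resistors, and then by short circuits. The first step works because the total current through a level of the potential always flows downhill, whatever the amplifiers are.

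\begin{lm}\label{lm:level}
Let \(d\) be a network, and suppose that \(f\ge t\) on a set \(U\) and \(f\le t\) outside \(U\). Then
\[
 \sum_{x\in U}(L_df)_x=\sum_{x\in U,\ y\notin U}\bigl[d_{yx}(f_x-t)+d_{xy}(t-f_y)\bigr]\ge0.
\]
\end{lm}
\begin{proof}
We have \(L_df=L_d(f-t)\). The currents \(d_{yx}(f_x-t)-d_{xy}(f_y-t)\) are antisymmetric in \(x\) and \(y\), so those inside \(U\) cancel.
\end{proof}

\begin{lm}\label{lm:one}
Add a resistor of conductance \(t\ge0\) between two vertices \(x\ne y\) of a connected network. The effective resistance is a monotone function of \(t\), in one direction or the other. As \(t\to\infty\) it tends to the effective resistance with \(x\) and \(y\) shorted, understood as zero if \(\{x,y\}=\{a,b\}\).
\end{lm}
\begin{proof}
Put \(\zeta=\delta_x-\delta_y\), so that \(\langle\zeta,G\zeta\rangle>0\). The equation \(Lu+t\langle\zeta,u\rangle\zeta=\eta\) is solved by
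\[
 u(t)=G\eta-\frac{t\langle\zeta,G\eta\rangle}{1+t\langle\zeta,G\zeta\rangle}\,G\zeta,
\]
and the effective resistance \(\langle\eta,u(t)\rangle\) is monotone in \(t\). The limit \(u(\infty)\) has equal values at \(x\) and \(y\), and \(Lu(\infty)-\eta\) is a multiple of \(\zeta\). Hence \(u(\infty)\) is the potential of the unit current in the shorted network.
\end{proof}

\begin{tm}\label{tm:short}
Suppose that there are \(e\) changed edges. Then \(R_{c'}\le R_{c/\pi}\) for a partition \(\pi\) obtained by shorting at most \(e\) pairs of vertices, all of these vertices being endpoints of changed edges. Consequently
\begin{equation}\label{eq:env}
 \sup_{c'\ge c}R_{c'}=\max_\pi R_{c/\pi},
\end{equation}
where the maximum is over all partitions separating \(a\) from \(b\). The supremum is the same if only ordinary resistors may be added.
\end{tm}
\begin{proof}
Let \(R^*\) be the largest value of \(R_{c/\pi}\) over the partitions in the first statement. Take any injective \(f:V\to\mathbb R\), and let \(d=c'-c\).

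The restriction of \(d\) to a connected component of the changed edges is Markovian. List the vertices of such a component as \(x_1,\dots,x_N\), in decreasing order of \(f\), and put \(w_j=\sum_{i\le j}(L_df)_{x_i}\). Then \(w_0=w_N=0\), and \(w_j\ge0\) by Lemma \ref{lm:level}. For \(1\le j<N\), join \(x_j\) to \(x_{j+1}\) by a resistor of conductance
\[
 \frac{w_j}{f_{x_j}-f_{x_{j+1}}},
\]
omitting it if \(w_j=0\). Doing this in every component gives a network \(g\) of at most \(e\) resistors. Since \((L_gf)_{x_j}=w_j-w_{j-1}\), we have \(L_gf=L_df\), that is, \(L_{c+g}f=L_{c'}f\).

By Lemma \ref{lm:one}, any one of these resistors can be either removed or shorted without decreasing the effective resistance. Treating them one after the other gives \(R_{c+g}\le R^*\). The terminals are never merged in this process, as the resistance stays positive. Now \eqref{eq:pos}, applied to \(c+g\), yields
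\[
 f_a-f_b\le R^*\sum_x(L_{c'}f)^+_x.
\]
Injective functions are dense, so this holds for every \(f\). Choosing \(f\) with \(L_{c'}f=\eta\) gives \(R_{c'}\le R^*\).

Conversely, repeated use of Lemma \ref{lm:one} shows that each \(R_{c/\pi}\) is a limit of effective resistances of \(c\) with resistors added. This proves the remaining claims.
\end{proof}

\section{Potentials with few values}

In a resistor network, every potential with boundary values \(0\) and \(1\) has energy at least \(1/R\). We now find the corresponding bound in the presence of amplifiers, for potentials that take \(k+1\) values.

\subsection{The constant}

For \(0<\sigma<\infty\) let \(\vt>0\) be the solution of \(4\vt\tanh\vt=\sigma\). The same parametrisation occurs in thermodynamic uncertainty relations \cite{timp}. For integers \(k\ge1\) define
\begin{equation}\label{eq:K}
 K_k(\sigma)=\frac{k\tanh(\vt/k)}{\tanh\vt},\qquad K_k(0)=1,\qquad K_k(\infty)=k.
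\end{equation}
This is non-decreasing in \(k\), with limit \(K_\infty(\sigma)=\vt\coth\vt\).

\begin{lm}\label{lm:convex}
The function \(\sigma\mapsto1/K_k(\sigma)\) is non-increasing and convex.
\end{lm}
\begin{proof}
Summing a geometric series gives
\[
 \frac1{K_k(\sigma)}=\frac1k\sum_{i=0}^{k-1}g_{1-2i/k}(\vt),\qquad g_s(\vt)=\frac{\cosh s\vt}{\cosh\vt}.
\]
Fix \(|s|\le1\). We have \(-4\,\mathrm dg_s/\mathrm d\sigma=N/D\) with
\[
 N=\sinh\vt\cosh s\vt-s\cosh\vt\sinh s\vt,\qquad D=\vt+\sinh\vt\cosh\vt.
\]
Both vanish at \(\vt=0\), and \(D'=2\cosh^2\vt\), \(N'=\frac12(1-s^2)g_sD'\). In particular \(N\ge0\), so \(g_s\) is non-increasing. Moreover, \(N/D\) is the average of \(\frac12(1-s^2)g_s\) over \([0,\vt]\) with weight \(D'\), so it is non-increasing too. Thus \(g_s\) is convex in \(\sigma\).
\end{proof}

\subsection{The cost of a long unit}

Fix potential levels \(0=\tau_0<\tau_1<\dots<\tau_k=1\), with gaps \(\De_l=\tau_l-\tau_{l-1}\). A unit \((p,q)\) from level \(0\) to level \(l\) can be split by \eqref{eq:split} into \(l\) pieces, one across each gap. We denote the infimum of the resulting energies by \(T_l(p,q)\). Precisely, \(T_0=0\) and, for \(p,q>0\),
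\begin{equation}\label{eq:T}
 T_{l+1}(p,q)=\inf_{r>0}\Bigl\{T_l(p+r,\,q+r)+\De_{l+1}^2\Bigl(\frac{p+q}2+\frac{pq}r\Bigr)\Bigr\}.
\end{equation}
In particular \(T_1(p,q)=\De_1^2(p+q)/2\), and \(T_l>0\) for \(l\ge1\). We call a pair \(\al,\beta\ge0\) a \emph{majorant} of \(T_l\) if \(T_l(p,q)\le\al p+\beta q\) for all \(p,q>0\).

\begin{lm}\label{lm:T}
Each \(T_l\) is homogeneous of degree one, concave and non-decreasing, and at every point it is touched by a majorant. For \(l<k\),
\begin{equation}\label{eq:Tdual}
 T_{l+1}(p,q)=\inf_{(\al,\beta)}\Bigl\{\al p+\beta q+\De_{l+1}^2\frac{p+q}2+2\De_{l+1}\sqrt{(\al+\beta)pq}\Bigr\},
\end{equation}
the infimum being over the majorants of \(T_l\). For \(l\ge1\), \(\log T_l\) is a convex function of \((\log p,\log q)\).
\end{lm}
\begin{proof}
We use induction. A non-negative concave homogeneous function is the minimum of its majorants. Inserting this representation of \(T_l\) in \eqref{eq:T} and minimising over \(r\) first gives \eqref{eq:Tdual}. The functions in braces there are homogeneous, concave and non-decreasing, hence so is \(T_{l+1}\).

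The last claim is clear for \(T_1\); suppose it holds for \(T_l\). The functions \(\log(p+r)\) and \(\log(q+r)\) are convex in \((\log p,\log q,\log r)\), and \(T_l\) is non-decreasing. So \(T_l(p+r,q+r)\) is log-convex in these variables, as are the other terms in \eqref{eq:T}. Log-convexity is preserved by sums and by minimising over one of the variables.
\end{proof}

Concavity and log-convexity together give the inequality on which the elimination rests.

\begin{lm}\label{lm:key}
Let \((p_i,q_i)\), \(i\in I\), be finitely many pairs of positive numbers, and let \((\al_i,\beta_i)\) be a majorant touching \(T_l\) at \((p_i,q_i)\). With \(w_i=\sqrt{(\al_i+\beta_i)p_iq_i}\),
\[
 \Bigl(\sum_{i\in I}w_i\Bigr)^2\le\sum_{i,j\in I}(\al_ip_iq_j+\beta_iq_ip_j).
\]
\end{lm}
\begin{proof}
For \(l=0\) both sides vanish, so let \(l\ge1\). The convex function \(\omega\mapsto\log T_l(\mathrm e^\omega,1)\) is touched from above at \(\omega=\log(p_i/q_i)\) by the smooth function \(\log(\al_i\mathrm e^\omega+\beta_i)\). It is therefore differentiable there, with derivative \(\al_ip_i/(\al_ip_i+\beta_iq_i)\). By convexity these derivatives are ordered in the same way as the ratios \(p_i/q_i\).

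Fix \(i,j\) and write \(X=p_iq_j\), \(Y=q_ip_j\). The ordering says that \((X-Y)(\al_i\beta_jX-\al_j\beta_iY)\ge0\). Hence
\[
 (\al_iX+\beta_iY)(\al_jY+\beta_jX)=w_i^2w_j^2+(X-Y)(\al_i\beta_jX-\al_j\beta_iY)\ge w_i^2w_j^2,
\]
and so \(2w_iw_j\le(\al_iX+\beta_iY)+(\al_jY+\beta_jX)\). Summing over all \(i\) and \(j\) finishes the proof.
\end{proof}

\begin{lm}\label{lm:lane}
Let \(p,q>0\), \(C=(p+q)/2\) and \(s=(p-q)\log(p/q)\). Then
\[
 T_k(p,q)\ge\frac C{K_k(s/C)}.
\]
\end{lm}
\begin{proof}
By symmetry and continuity we may assume \(p>q\). Put \(\theta=\frac12\log(p/q)\), so that \(p-q=2C\tanh\theta\) and \(s/C=4\theta\tanh\theta\).

Consider a splitting into pieces \((p_l,q_l)\), \(1\le l\le k\), with conductances \(C_l=(p_l+q_l)/2\). All pieces have \(p_l-q_l=p-q\), and the positive numbers \(\theta_l=\frac12\log(p_l/q_l)\) add up to \(\theta\). By concavity of \(\tanh\),
\[
 \sum_l\frac1{C_l}=\frac2{p-q}\sum_l\tanh\theta_l\le\frac{2k\tanh(\theta/k)}{p-q}=\frac{K_k(s/C)}C.
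\]
As \(\sum_l\De_l=1\), the Cauchy--Schwarz inequality shows that the energy \(\sum_lC_l\De_l^2\) is at least the reciprocal of this.
\end{proof}

\subsection{Elimination in order of potential}

\begin{tm}\label{tm:dir}
Let \(c\) be a connected network. If \(f:V\to[0,1]\) takes at most \(k+1\) values and \(\{f_a,f_b\}=\{0,1\}\), then
\[
 \En_c(f)\ge\frac1{K_k(\sigma_c)\,R_c}.
\]
\end{tm}
\begin{proof}
We may assume that all rates are positive. Otherwise \(\sigma_c=\infty\), and we can add \(\varepsilon\) to both rates of every unit, use \(K_k\le k\), and let \(\varepsilon\to0\). We may also assume that \(f_a=0\) and, since \(K_k\) is non-decreasing in \(k\), that \(f\) takes exactly \(k+1\) values \(\tau_0<\dots<\tau_k\). A vertex \(x\) is on \emph{level} \(l\) if \(f_x=\tau_l\).

\emph{Splitting.} Suppose that a unit \((p,q)\) passes over some level, which divides its potential drop into \(\delta,\delta'>0\). Split it by \eqref{eq:split} with \(r=\sqrt{pq}\,\delta'/\delta\) and \(r'=\sqrt{pq}\,\delta/\delta'\), and put the new vertex on that level. The two pieces have energy
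\[
 \frac{p+q}2(\delta^2+\delta'^2)+2\sqrt{pq}\,\delta\delta'\le\frac{p+q}2(\delta+\delta')^2,
\]
while \(R\) and \(\Sigma\) are unchanged. So we may assume that every unit joins equal or consecutive levels.

\emph{The cost.} We now eliminate the free vertices one at a time, always choosing one on the lowest possible level. Units at \(a\) may become long in this process, but we will see that all other units keep joining equal or consecutive levels. Give a unit \((p,q)\) from \(a\) to level \(l\) the \emph{cost} \(T_l(p,q)\). Give any other unit, with ends \(x\) and \(y\), the cost \(\frac12(p+q)(f_x-f_y)^2\). Initially the total cost equals the energy. We claim that no elimination increases it.

Let \(x\) be the vertex to be eliminated, and \(l\) its level. Its legs form three classes, any of which may be empty:
\begin{itemize}
 \item \(I\), the legs to \(a\);
 \item \(F\), the legs to vertices on level \(l\) other than \(a\);
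 \item \(U\), the legs to level \(l+1\).
\end{itemize}
New units that avoid \(a\) have both ends on levels \(l\) or \(l+1\), as promised. By homogeneity we may take \(M=1\). Write \(P_I=\sum_{i\in I}p_i\), \(Q_I=\sum_{i\in I}q_i\), and similarly \(P_U\), \(Q_U\). Put \(\De=\De_{l+1}\), or \(\De=0\) if \(l=k\). For \(i\in I\) take \(\al_i,\beta_i,w_i\) as in Lemma \ref{lm:key}, and let \(w=\sum_{i\in I}w_i\). The cost of the legs is
\[
 \text{old}=\sum_{i\in I}(\al_ip_i+\beta_iq_i)+\frac{\De^2}2(P_U+Q_U).
\]

Two legs from the same class produce a loop or a unit of cost zero. For legs \(i,j\) from different classes, the cost of the new unit \((p_iq_j,\,q_ip_j)\) is at most
\[
 \begin{aligned}
  &\al_ip_iq_j+\beta_iq_ip_j&&(i\in I,\ j\in F),\\
  &\al_ip_iq_j+\beta_iq_ip_j+\frac{\De^2}2(p_iq_j+q_ip_j)+2\De w_i\sqrt{p_jq_j}\qquad&&(i\in I,\ j\in U),\\
  &\frac{\De^2}2(p_iq_j+q_ip_j)&&(i\in F,\ j\in U),
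 \end{aligned}
\]
where the middle line is \eqref{eq:Tdual}. Adding these up and using \(\sum_{j\in U}\sqrt{p_jq_j}\le\sqrt{P_UQ_U}\), we get
\[
 \begin{aligned}
  \text{new}&\le\sum_{i\in I}\bigl[\al_ip_i(1-Q_I)+\beta_iq_i(1-P_I)\bigr]\\
  &\qquad+\frac{\De^2}2\bigl[(1-P_U)Q_U+(1-Q_U)P_U\bigr]+2\De w\sqrt{P_UQ_U}.
 \end{aligned}
\]
Lemma \ref{lm:key} states that \(\sum_{i\in I}(\al_ip_iQ_I+\beta_iq_iP_I)\ge w^2\). Therefore
\[
 \text{new}-\text{old}\le-\bigl(w-\De\sqrt{P_UQ_U}\bigr)^2\le0,
\]
which proves the claim.

\emph{The final network.} When all free vertices are gone, we are left with finitely many parallel units \((p_\gamma,q_\gamma)\) from \(a\) to \(b\). Define \(C_\gamma\) and \(s_\gamma\) as in Lemma \ref{lm:lane}. By Lemma \ref{lm:mesh}, \(\sum p_\gamma=\sum q_\gamma=1/R_c\) and \(\sum s_\gamma\le\Sigma_c\). Thus the numbers \(R_cC_\gamma\) form a probability distribution, under which \(s_\gamma/C_\gamma\) has mean at most \(\sigma_c\). The claim, Lemma \ref{lm:lane}, and Jensen's inequality with Lemma \ref{lm:convex} give
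\[
 \En_c(f)\ge\sum_\gamma T_k(p_\gamma,q_\gamma)\ge\frac1{R_c}\sum_\gamma\frac{R_cC_\gamma}{K_k(s_\gamma/C_\gamma)}\ge\frac1{R_cK_k(\sigma_c)}.\qedhere
\]
\end{proof}

\begin{rem}
Suppose that \(V\) is divided into layers \(V_0\ni a,\,V_1,\,\dots,\,V_k\ni b\), and that units only join equal or consecutive layers. Let \(C_l\) be the total ohmic conductance between \(V_{l-1}\) and \(V_l\). Choosing \(\De_l\) proportional to \(1/C_l\) gives \(\sum_l1/C_l\le K_k(\sigma_c)R_c\). This is a non-reversible form of the Nash-Williams inequality \cite{nw}.
\end{rem}

\section{Rayleigh's law}

\subsection{The bound}

We can now put the two parts together.

\begin{tm}\label{tm:main}
Let \(c\le c'\) be connected Markovian networks on the same \(n\) vertices. Suppose that there are \(e\) changed edges, and that \(m\) free vertices are endpoints of these. Then
\[
 R_{c'}\le K_k(\sigma_c)\,R_c,\qquad k=1+\min\{e,\,\lfloor m/2\rfloor\}.
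\]
In particular, the inequality holds with \(k=\lfloor n/2\rfloor\) and with \(k=e+1\).
\end{tm}
\begin{proof}
Take the partition \(\pi\) from Theorem \ref{tm:short}, so that \(R_{c'}\le R_{c/\pi}\). Consider its blocks that have at least two elements and contain no terminal. There are at most \(e\) of them, and also at most \(\lfloor m/2\rfloor\), hence at most \(k-1\).

Eliminate from \(c\) every free vertex that forms a block by itself, and call the result \(\tilde c\). By Lemma \ref{lm:mesh},
\[
 R_{\tilde c}=R_c,\qquad\sigma_{\tilde c}\le\sigma_c,\qquad R_{\tilde c/\pi}=R_{c/\pi}.
\]
The network \(\tilde c/\pi\) has at most \(k+1\) vertices. Its physical potential, read as a function \(f\) on the vertices of \(\tilde c\), therefore takes at most \(k+1\) values. By \eqref{eq:phys}, Theorem \ref{tm:dir} and Lemma \ref{lm:convex},
\[
 \frac1{R_{c'}}\ge\frac1{R_{c/\pi}}=\En_{\tilde c}(f)\ge\frac1{K_k(\sigma_{\tilde c})R_c}\ge\frac1{K_k(\sigma_c)R_c}.
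\]
The last statement follows from \(m\le n-2\) and the monotonicity of \(K_k\) in \(k\).
\end{proof}

Since \(K_k(0)=K_1(\sigma)=1\), exact monotonicity holds if the smaller network is reversible, or if the change touches at most one free vertex. For a single changed edge the factor is at most \(K_2(\sigma)=1+\tanh^2(\vt/2)\le2\).

\begin{rem}
The theorem holds equally for the effective resistance between two disjoint sets \(A\) and \(B\). Indeed, shorting each of them into a terminal leaves the effective resistances unchanged, and does not increase \(n\), \(e\), \(m\) or \(\Sigma_c\).
\end{rem}

\subsection{An extremal example}

The counterexample of \cite{bf} is a four-cycle with one resistor across it. Longer cycles with equal units show that no constant in Theorem \ref{tm:main} can be improved.

\begin{pr}\label{pr:sharp}
Let \(k\ge2\), \(n\in\{2k,\,2k+1\}\) and \(\sigma\in[0,\infty]\). There is a connected network \(c\) on \(n\) vertices with \(\sigma_c=\sigma\) such that adding \(k-1\) ordinary resistors brings \(R_{c'}/R_c\) arbitrarily close to \(K_k(\sigma)\).
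\end{pr}
\begin{proof}
First let \(0<\sigma<\infty\). Take a cycle of length \(2k\), with \(a\) and \(b\) opposite each other. On each edge put the clockwise unit \((p,q)\) with \(p-q=1\) and \(p/q=\mathrm e^{2\vt/k}\). Each half of the cycle reduces by \eqref{eq:mesh} to a single clockwise unit \((P,Q)\) with \(P-Q=1\) and \(P/Q=\mathrm e^{2\vt}\). Hence
\[
 R_c=\frac1{P+Q}=\tanh\vt,\qquad\Sigma_c=4\vt,\qquad\sigma_c=4\vt\tanh\vt=\sigma.
\]
For \(1\le l<k\), join the two vertices at distance \(l\) from \(a\) by a resistor. Shorting all these pairs leaves \(k\) ordinary resistors in series, each of conductance \(p+q=\coth(\vt/k)\). By Lemma \ref{lm:one}, \(R_{c'}\) can thus be made arbitrarily close to \(k\tanh(\vt/k)=K_k(\sigma)R_c\).

For \(\sigma=\infty\) use \((p,q)=(1,0)\), and for \(\sigma=0\) use \((p,q)=(1,1)\). For odd \(n\), attach one more vertex to \(a\) by an ordinary resistor.
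\end{proof}

\subsection{Symmetrisation}

Symmetrising a chain can only lower its escape probabilities \cite{gau_lan,bf}. The next statement says by how much. It also shows that the worst case \eqref{eq:env} of any given network is determined, up to a factor two, by its symmetrisation.

\begin{cor}\label{cor:sym}
Every connected network satisfies
\[
 \Rs_c\le K_\infty(\sigma_c)\,R_c\qquad\text{and}\qquad\frac12\Rs_c\le\sup_{c'\ge c}R_{c'}\le\Rs_c.
\]
For each value of \(\sigma_c\), the constant \(K_\infty(\sigma_c)=\vt\coth\vt\) is the best one valid for networks of all sizes. The constants \(\frac12\) and \(1\) are also best possible.
\end{cor}
\begin{proof}
Symmetrising does not change the energy of a function. So the first bound is Theorem \ref{tm:dir}, applied to the physical potential of the symmetrised network. The cycles of Proposition \ref{pr:sharp} have \(\Rs_c=k/(p+q)=K_k(\sigma)R_c\), and letting \(k\to\infty\) shows that the bound is optimal.

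The choice \(c'=c+\hat c\) gives \(R_{c'}=\Rs_c/2\). For any \(c'\ge c\) with physical potential \(h'\), the classical Dirichlet principle gives \(1/R_{c'}=\En_{c'}(h')\ge\En_c(h')\ge1/\Rs_c\). Reversible networks attain this upper bound. For the lower one, take the directed \(n\)-cycle with rates one, and let \(b\) be the successor of \(a\). Then \(1/R_{c'}\ge c'_{ab}\ge1\) for all \(c'\ge c\), while \(\Rs_c=2(n-1)/n\).
\end{proof}

\subsection{Transience}

In this last part \(V\) is countably infinite. A network is now required to satisfy \(\mu_x:=\sum_yc_{xy}=\sum_yc_{yx}<\infty\) for all \(x\). We assume that the chain \(P_{xy}=c_{xy}/\mu_x\) is irreducible, and call the network transient or recurrent accordingly. The implication from (i) to (ii) below is a consequence of the comparison in \cite{gau_lan}; the point is the converse.

\begin{tm}
The following are equivalent:
\begin{itemize}
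 \item[(i)] the symmetrisation of \(c\) is transient;
 \item[(ii)] every network \(c'\ge c\) is transient;
 \item[(iii)] \(c\) is transient after any addition of ordinary resistors between the consecutive terms of a sequence of distinct vertices.
\end{itemize}
\end{tm}
\begin{proof}
Fix a vertex \(a\) and finite sets \(V_j\ni a\) increasing to \(V\). A network is transient exactly when its effective resistances between \(a\) and the shorted complements of the \(V_j\) stay bounded. So (i) implies (ii) by Corollary \ref{cor:sym}, and (ii) clearly implies (iii).

Suppose that the symmetrised network, with matrix \(\Ls\), is recurrent. We first build a superharmonic function tending to infinity, following Mertens, Samuel-Cahn and Zamir \cite{msz}. Let \(f^j_x\) be the probability that the symmetrised chain from \(x\) hits \(V\setminus V_j\) before \(a\). Then \(\Ls f^j\ge0\) outside \(a\). By recurrence \(f^j\to0\) pointwise, and hence \((\Ls f^j)_a\to0\). Summing along a sufficiently sparse subsequence gives a finite function \(f\ge0\) with finite sublevel sets, such that \(\Ls f\ge0\) outside \(a\) and \((\Ls f)_a\ge-1\). In particular, the series defining \(\Ls f\) and \(L_cf\) converge absolutely.

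Add to \(f\) numbers \(\varepsilon_x\in[0,1]\) with \(\sum\mu_x\varepsilon_x\le1\), chosen to make it injective. This changes \(\Ls f\) by at most \(2\) in \(\ell^1\). List the vertices as \(x_1,x_2,\dots\) in increasing order of the new \(f\). Then \(-\sum_{i\le j}(\Ls f)_{x_i}\le3\) for every \(j\). The identity of Lemma \ref{lm:level} applies to \(-f\) and the finite set \(\{x_1,\dots,x_j\}\). As the rates of \(c\) are at most twice the symmetrised ones, it shows that
\[
 w_j:=-\sum_{i\le j}(L_cf)_{x_i}\in[0,6].
\]
Join \(x_j\) to \(x_{j+1}\) by a resistor of conductance \((7-w_j)/(f_{x_{j+1}}-f_{x_j})\), for every \(j\). The resulting network \(c'\) has \(-\sum_{i\le j}(L_{c'}f)_{x_i}=7\) for all \(j\), so \(L_{c'}f=0\) outside \(x_1\).

Along the chain of \(c'\) stopped at \(x_1\), the values of \(f\) thus form a non-negative martingale, and are almost surely bounded. The sublevel sets of \(f\) being finite, the chain must hit \(x_1\) from every starting point. Hence \(c'\) is recurrent, and (iii) fails.
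\end{proof}

\end{document}
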